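\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sH}{\mathscr H}
\newcommand{\sM}{\mathscr M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bW}{\mathbb W}
\newcommand{\rG}{\mathrm G}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[The $K_0$-ring of $\sH_g$ in every characteristic]{The integral $K_0$-ring of the stack of smooth hyperelliptic curves in every characteristic}
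\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the integral $K_0$-ring of the stack $\sH_g$ of smooth hyperelliptic curves, for all $g\ge2$, over every field, including fields of characteristic two, and over every regular noetherian separated base. The presentation found by Zeng in characteristic zero is valid over $\bZ$, and it is valid in characteristic $p$ precisely when $p\nmid g(g+1)(2g+1)$. At the other primes we write down all the missing relations, which come from inseparable singular points. We also determine the underlying abelian group. At each of these primes its rank drops, and it acquires $p$-torsion unless $g=p=3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The stack $\sH_g$ of smooth hyperelliptic curves of genus $g\ge2$ is one of the few moduli stacks whose integral invariants can be computed in all genera. Its Chow ring was found by Vistoli, Edidin--Fulghesu, Fulghesu--Viviani, and Di~Lorenzo \cite{Vis98,EF09,FV11,DL21}. Its Grothendieck ring was computed by Edidin and Hu for $g=2$ \cite{EH24}, and by Zeng for all $g$ in characteristic zero \cite{Zen26}. Zeng also exhibited an additional relation for $g=2$ in characteristic $3$, so the answer depends on the base. In this paper, we compute $K_0(\sH_g)$ with no hypothesis on the characteristic.

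We begin with a description of $\sH_g$ that is valid over $\bZ$. Put $n=g+1$ and $N=2g+2$, and let $X$ be the affine space of equations
\begin{equation}\label{eq:curve}
y^2+a(x)\,y=b(x),\qquad a=\sum_{i=0}^n a_ix^{n-i},\quad b=\sum_{i=0}^N b_ix^{N-i}.
\end{equation}
Each equation defines a double cover of $\bP^1$ inside the total space of $\cO(n)$. Let $X^\sm$ be the open subscheme where the cover is smooth. The group $G=\operatorname{Aut}(\bP^1,\cO(n))=\GL_2/\mu_n$ acts on $X$, and $[X^\sm/G]$ is an affine bundle over $\sH_g$ (Proposition~\ref{prop:quotient}). Away from characteristic two this is equivalent to the presentation of Arsie--Vistoli \cite{AV04}, and in characteristic two to that of Bertin \cite{Ber04}.

Our generators are the classes used in \cite{Zen26}. Let $T\subset G$ be the diagonal torus. If $\alpha,\beta$ are the standard weights of $\GL_2$, then $R(T)=\bZ[q^{\pm1},z^{\pm1}]$ with $q=\beta/\alpha$ and $z=\alpha^n$. The Weyl involution is $w(q)=q^{-1}$, $w(z)=zq^n$. Put $\sigma=q+1+q^{-1}$. The representation ring $R=R(T)^w$ of $G$ is
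\[
\begin{aligned}
R&=\bZ[\nu,\lambda^{\pm1}],&&\nu=zq^{g/2}(1+q),\quad\lambda=z^2q^n&&(g\text{ even}),\\
R&=\bZ[\sigma,\lambda^{\pm1}],&&\lambda=zq^{n/2}&&(g\text{ odd}).
\end{aligned}
\]
Define $P_k$ by $\sum_k P_kt^k=(1-\nu t+\lambda t^2)^{-1}$, and let $Q_k=q^{-k}+\dots+q^k\in\bZ[\sigma]$. Set
\[
A=\begin{cases}
R\big/\bigl(1+\nu\lambda^{1-g}P_{2g-1}-\lambda^{2-2g}P_{4g},\ \ \nu+\nu\lambda^{2-g}P_{2g-2}-\lambda^{3-2g}P_{4g-1}\bigr),&g\text{ even},\\[2pt]
R\big/\bigl(1+\lambda^2(Q_g+Q_{g-1})-\lambda^4Q_{2g},\ \ (\sigma+1)(1+\lambda^2Q_{g-1})-\lambda^4(Q_{2g}+Q_{2g-1})\bigr),&g\text{ odd}.
\end{cases}
\]
We use the following results of Zeng \cite[Theorem~1.1 and Section~4]{Zen26}. In characteristic zero, $R\to K_0(\sH_g)$ induces an isomorphism $A\cong K_0(\sH_g)$. The group $A$ is free of rank $r_g$, where $r_g=8g+2$ for even $g$ and $r_g=8g+4$ for odd $g$. The ring $A\otimes\overline\bQ$ is reduced.

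To state the new relations, put $\theta=z^4q^N$, which is $\lambda^2$ for even $g$ and $\lambda^4$ for odd $g$. Put $U_k=(q^k-q^{-k})/(q-q^{-1})\in\bZ[\sigma]$, and let $\varphi$ be Euler's function. For characteristic two, let
\[
\varepsilon_i=\prod_{k=0}^{i-1}(1-zq^{2k})(1-zq^{2k+1})(1-z^2q^{2k+1}),
\]
and, for $1\le r\le n/2$, define
\begin{equation}\label{eq:Gamma}
\Omega=\prod_{k=0}^n(1-zq^k),\qquad
\Gamma'=\frac{\varepsilon_1-w(\varepsilon_1)}{q-q^{-1}},\qquad
\Gamma_r=\sum_{i+j=r}\frac{\varepsilon_i\,w(\varepsilon_j)}{\prod_{k=1}^i(1-q^{-2k})\prod_{k=1}^j(1-q^{2k})}.
\end{equation}
These are elements of $R$ (Lemma~\ref{lem:Gamma}).

\begin{theorem}\label{thm:ring}
Let $g\ge2$. Over any field of characteristic $p>0$ we have $K_0(\sH_g)\cong A/J_p$, where $J_p$ is the following ideal.
\begin{enumerate}
\item If $p\nmid g(g+1)(2g+1)$, then $J_p=0$.
\item Suppose that $p$ is odd and divides $M\in\{2g,2g+1,2g+2\}$. Write $M=p^em$ with $p\nmid m$. Then $J_p=(\rho_1,\dots,\rho_e)$, where
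\[
\rho_j=\begin{cases}
p^{e-j}\,(1-\theta^m)^{\varphi(p^j)},&M\text{ odd},\\[2pt]
p^{e-j}\,Q_g\,U_{2g+1-M/2}\,(2-q^m-q^{-m})^{\varphi(p^j)/2},&M\text{ even}.
\end{cases}
\]
\item If $p=2$, then $J_2=(\Omega,\Gamma',\Gamma_1,\dots,\Gamma_{\lfloor n/2\rfloor})$.
\end{enumerate}
\end{theorem}

Our second result gives the additive structure of these rings.

\begin{theorem}\label{thm:group}
Let $g\ge2$, and let the base field have characteristic $p$ dividing $g(g+1)(2g+1)$. For odd $p$, define $M=p^em$ as above. For $p=2$, write the even member of $\{g,g+1\}$ as $2^em$ with $m$ odd. Then
\[
K_0(\sH_g)\cong\bZ^{r}\oplus\Theta\oplus\bigoplus_{j=1}^e(\bZ/p^{e+1-j})^{t_j},
\]
with the following data.
\begin{enumerate}
\item If $p$ and $M$ are odd, then $r=r_g-2(M-m)$, $\Theta=0$, and
\[
t_1=2m(p-2),\qquad t_j=2m(p-1)^2p^{j-2}\quad(j\ge2).
\]
\item If $p$ is odd and $M$ is even, put $\epsilon=1$ for even $g$ and $\epsilon=2$ for odd $g$. Then $r=r_g-(M-m)$, $\Theta=0$, and
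\[
t_1=m(p-2)-\epsilon,\qquad t_j=m(p-1)^2p^{j-2}\quad(j\ge2).
\]
\item If $p=2$ and $g$ is even, then $r=(5g+m+1)/2$, $\Theta=\bZ/2^{e+1}\oplus(\bZ/2^{e+2})^{(m-1)/2}$, and
\[
t_j=2^{j-1}m\quad(j<e),\qquad
t_e=\begin{cases}2^{e-1}(m-\varphi(m)),&m>1,\\1,&m=1.\end{cases}
\]
\item If $p=2$ and $g$ is odd, put $c=v_2(g-1)$ for $e=1$ and $c=e+1$ for $e\ge2$. Then $r=(5g+m)/2$, $\Theta=\bZ/2^c\oplus(\bZ/4)^{(g+1-\varphi(g))/2}$, and
\[
t_1=(m-1)/2,\qquad t_2=m-1,\qquad t_j=2^{j-2}m\quad(j\ge3).
\]
\end{enumerate}
In particular, the rank is smaller than $r_g$, and the torsion subgroup is nonzero unless $g=p=3$.
\end{theorem}

For example, $K_0(\sM_2)\cong\bZ^{10}\oplus(\bZ/5)^6$ in characteristic $5$. Edidin and Hu state that $K_0(\sM_2)$ is free of rank $18$ in characteristic different from $2$ and $3$, so characteristic $5$ has to be excluded there as well. They also suggested that invariant open subsets of representations of reductive groups might always have torsion-free equivariant $K_0$ \cite[Section~1.1]{EH24}. Theorem~\ref{thm:group} gives counterexamples in every positive characteristic.

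The same ideals govern an arbitrary regular base.

\begin{theorem}\label{thm:base}
Let $S$ be a regular noetherian separated scheme, and let $\mathfrak n_p$ be the kernel of $K_0(S)\to K_0(S[1/p])$. For every $g\ge2$,
\[
K_0(\sH_{g,S})\cong\bigl(K_0(S)\otimes A\bigr)\Big/\sum_p\mathfrak n_p\cdot J_p.
\]
In particular, $K_0(\sH_{g,\bZ})\cong A$.
\end{theorem}

\subsection{Proof outline}
Zeng's proof detects classes by their values on automorphisms, and such values cannot see torsion. We return to envelopes, as in \cite{Vis98,EF09,EH24}. The usual envelope parametrizes forms with a square factor. In small characteristic it misses forms with an inseparable factor; see the example of Tarini recorded by Cela and Landi \cite[Example~1.1]{CL25}. We add the missing pieces, including those needed in characteristic two.

Two choices keep the computation short. We work $T$-equivariantly, and we first discard the curves that are singular above $\infty\in\bP^1$. Each piece of the envelope then becomes an open subset of an affine space, so it contributes a single relation, which is a ratio of products. We simplify these relations in the local rings of the finite scheme $\Spec K_0(\sH_g)$. Apart from one point in characteristic two, they become monomials in $p$ and a local parameter.

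\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects facts about equivariant $K$-theory and Gaussian binomial coefficients. Section~\ref{sec:torus} finds all $T$-equivariant relations over any regular base. Section~\ref{sec:main} deduces the three theorems, and Section~\ref{sec:future} lists some questions. Appendix~\ref{app} contains examples and the calculation at the remaining point in characteristic two.

\subsection*{Conventions}
The base $S$ is regular, noetherian, and separated. We write $K_0$ for the Grothendieck ring of perfect complexes and $\rG_0$ for the Grothendieck group of coherent sheaves; they agree on regular noetherian stacks. We abbreviate $\br k=1-q^k$ and $[k]=\br k/\br1$, and $\binom kr_Q$ is the Gaussian binomial coefficient in the variable $Q$. The notation $f\sim f'$ means that $f$ and $f'$ differ by a unit.

\section{Preliminaries}\label{sec:prelim}

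\subsection{Equivariant $K$-theory and envelopes}
We use Thomason's localization sequence and his homotopy invariance of equivariant $\rG_0$ for torsors under vector bundles \cite[Theorems~2.7 and~4.1]{Tho87}. They show that
\begin{equation}\label{eq:surj}
\rG_0(S')\otimes R(T)\longrightarrow\rG_0(Y,T)
\end{equation}
is bijective when $Y$ is a representation of $T$ over a noetherian separated scheme $S'$. It is surjective when $Y$ is an invariant open subscheme of a representation. They also identify $\mathfrak n_p$ with the image of $\rG_0(S\otimes\bF_p)$ in $K_0(S)$.

Over a field, the next lemma is a case of a result of Anderson and Payne \cite{AP15}.

\begin{lemma}\label{lem:envelope}
Let $\pi_i\colon Y_i\to Y$ be finitely many finite equivariant morphisms of separated $T$-schemes of finite type over $S$, and let $Z$ be the union of their images. Suppose that every field-valued point of $Z$ lifts to some $Y_i$. Then the kernel of $\rG_0(Y,T)\to\rG_0(Y\smallsetminus Z,T)$ is the sum of the images of the $\pi_{i*}$.
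\end{lemma}

\begin{proof}
We show by noetherian induction on the support that every equivariant sheaf $\cF$ supported on $Z$ has its class in this sum. The group $T$ is smooth with geometrically connected fibers, so the reduced irreducible components of an invariant closed subscheme are invariant. After filtering $\cF$, we may assume that it is a sheaf on an integral invariant $Z'\subset Z$. A lift of the generic point of $Z'$ is the generic point of a component $Y'$ of some $\pi_i^{-1}(Z')$. The map $\pi\colon Y'\to Z'$ is finite, equivariant, and birational. Hence the kernel and cokernel of $\cF\to\pi_*\pi^*\cF$ have smaller support.
\end{proof}

Our morphisms will be obtained by base change from finite maps $\pi\colon Y'\to Y$ between invariant open subschemes of representations over $\Lambda=\bZ$ or $\Lambda=\bF_p$. We call $[\pi_*\cO_{Y'}]$ the \emph{class} of $\pi$, and we represent it by an element $\gamma\in R(T)$. The sheaf $\pi_*\cO_{Y'}$ is flat over $\Lambda$ and commutes with base change. Applying \eqref{eq:surj} to the source, we find that the image of pushforward over $S$ is the image of $\rG_0(S\otimes\Lambda)\otimes\gamma R(T)$.

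\subsection{Descent from the torus}
The representation ring of $G$ is $R$ over $\bZ$ and over every field \cite{Ser68}. The Demazure operator
\[
\partial f=\frac{f-q\,w(f)}{1-q}
\]
is an $R$-linear retraction of $R(T)$ onto $R$.

\begin{lemma}\label{lem:descent}
Let $Y$ be an invariant open subscheme of a representation of $G$ over $S$, and let $I$ be the kernel of $K_0(S)\otimes R(T)\to\rG_0(Y,T)$. Then $K_0(S)\otimes R\to\rG_0(Y,G)$ is surjective, with kernel $I\cap(K_0(S)\otimes R)=\partial I$.
\end{lemma}

\begin{proof}
For a Borel subgroup $B\supset T$, homotopy invariance gives $\rG_0(Y,B)=\rG_0(Y,T)$. The map $\pi\colon[Y/B]\to[Y/G]$ is a smooth conic bundle, so $\pi_*\pi^*$ is the identity. For one of the two choices of $B$, Weyl's character formula shows that $\pi_*$ is compatible with $1\otimes\partial$. The lemma follows from the surjectivity of \eqref{eq:surj}.
\end{proof}

\subsection{Gaussian binomial coefficients}\label{subsec:gauss}
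Fix a prime $p$, and let $\bW$ be the ring of Witt vectors of $\overline\bF_p$. The completed local ring of $\bW[t^{\pm1}]$ at an element of order $d$ in $\overline\bF_p^\times$ is $\bW[[\varpi]]$, where $\varpi=1-t^d$. Let $\phi_j=\Phi_{p^j}(t^d)$, with $\Phi_k$ the cyclotomic polynomial. Then $\phi_j=p\cdot\text{unit}\pm\varpi^{\varphi(p^j)}$. For $k\ne0$,
\begin{equation}\label{eq:cyclo}
1-t^k\sim\begin{cases}1,&d\nmid k,\\ \varpi\,\phi_1\cdots\phi_{v_p(k)},&d\mid k.\end{cases}
\end{equation}

\begin{lemma}\label{lem:gauss}
Let $Q=t^{\pm p^i}$ and $1\le r\le k$. In $\bW[[\varpi]]$, the element $\binom kr_Q$ is a multiple of $(1-Q^k)/(1-Q^{\gcd(k,r)})$. The two differ by a unit if $r=dp^j$ divides $k$.
\end{lemma}

\begin{proof}
Both $(1-Q^k)\binom kr_Q$ and $(1-Q^r)\binom kr_Q$ are multiples of $1-Q^k$, and the ideal $(1-Q^k,1-Q^r)$ is generated by $1-Q^{\gcd(k,r)}$. This proves the first assertion. If $r=dp^j$ divides $k$, then $1-Q^{k-l}\sim1-Q^l$ for $0<l<r$ by \eqref{eq:cyclo}. This proves the second.
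\end{proof}

The next lemma allows us to replace cyclotomic factors by $p$.

\begin{lemma}\label{lem:monomial}
Let $\mathfrak a_0$ be an ideal of $\bW[[\varpi]]$. For $1\le j\le e$, let $k_j,n_j\ge1$ and let $\psi_j=p\cdot\mathrm{unit}\pm\varpi^{n_j}$. Assume one of the following:
\begin{enumerate}
\item $k_j\le n_j$ for all $j$;
\item $n_j=2^{j-1}n_1$ and $k_j=2n_j$ for all $j$, and $\varpi^{n_1}\in\mathfrak a_0\subset(p\varpi,\varpi^{n_1})$.
\end{enumerate}
Then
\[
\psi_1\cdots\psi_e\,\mathfrak a_0+\bigl(\varpi^{k_j}\psi_{j+1}\cdots\psi_e\bigr)_{1\le j\le e}
=p^e\mathfrak a_0+\bigl(p^{e-j}\varpi^{k_j}\bigr)_{1\le j\le e}.
\]
\end{lemma}

\begin{proof}
Put $\mathfrak a_j=\psi_j\mathfrak a_{j-1}+(\varpi^{k_j})$, so that the left side is $\mathfrak a_e$. It suffices to show that $\mathfrak a_j=p\,\mathfrak a_{j-1}+(\varpi^{k_j})$. This is clear in case (1). In case (2), we have $\varpi^{n_j}\in\mathfrak a_{j-1}\subset(p\varpi,\varpi^{n_j})$ by induction. Hence $\varpi^{n_j}\mathfrak a_{j-1}\subset\varpi\cdot p\,\mathfrak a_{j-1}$ modulo $\varpi^{k_j}$. Nakayama's lemma gives $\psi_j\mathfrak a_{j-1}=p\,\mathfrak a_{j-1}$ modulo $\varpi^{k_j}$.
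\end{proof}

Finally, for $k_0\le k_1\le\dots\le k_e$, the powers of $\varpi$ give an isomorphism of $\bW$-modules
\begin{equation}\label{eq:shape}
\bW[[\varpi]]\big/\bigl(p^{e-j}\varpi^{k_j}\bigr)_{0\le j\le e}
\cong\bW^{k_0}\oplus\bigoplus_{j=1}^e(\bW/p^{e+1-j})^{k_j-k_{j-1}}.
\end{equation}
We say that such a module has \emph{shape} $(k_0;k_j)$. Shapes add under direct sums.

\section{The $K_0$-ring of the torus quotient $[X^\sm/T]$}\label{sec:torus}

In this section, we find generators for the kernel of $K_0(S)\otimes R(T)\to\rG_0(X^\sm_S,T)$. The coordinate functions $a_i$ and $b_i$ have weights $zq^i$ and $z^2q^i$. By the Koszul resolution, a linear subspace cut out by coordinates of weights $\chi_1,\dots,\chi_k$ has class $\prod(1-\chi_i)$.

An object of $\sH_g$ is a smooth proper curve $C$ of genus $g$ with a finite flat map of degree two onto a smooth conic $P$ \cite{LK79}.

\begin{proposition}\label{prop:quotient}
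Pullback gives an isomorphism $K_0(\sH_{g,S})\cong\rG_0(X^\sm_S,G)$.
\end{proposition}

\begin{proof}
For an object $C\to P$, the direct image of $\cO_C$ is an extension of a line bundle $\mathcal N^{-1}$ by $\cO_P$, where $\mathcal N$ has degree $n$. The pair $(P,\mathcal N)$ is a form of $(\bP^1,\cO(n))$, and so corresponds to a $G$-torsor. Since $H^1(\bP^1,\cO(n))=0$, the splittings of the extension form a torsor under the direct image of $\mathcal N$. Given a splitting, the algebra structure amounts to an equation \eqref{eq:curve}. Thus $\sH_g=[X^\sm/(H^0(\cO(n))\rtimes G)]$, and $[X^\sm/G]\to\sH_g$ is a torsor under a vector bundle.
\end{proof}

When $2$ is invertible, we also use the coordinates $(a,f)$ on $X$, where $f=a^2+4b$. The curve is then smooth if and only if $f$ has no multiple root as a form of degree $N$. In particular, our map $R\to K_0(\sH_g)$ is the one in \cite{Zen26}.

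\subsection{Curves that are smooth at infinity}
Let $W\subset X$ be the open subscheme where the curve is smooth above $x=\infty$. Put
\[
H=(1-z^2)(1-z^2q),\qquad E=\varepsilon_1=(1-z)(1-zq)(1-z^2q).
\]
The relation $H$ also appears in \cite[Section~3.2]{Zen26}.

\begin{lemma}\label{lem:infinity}
The kernel of $K_0(S)\otimes R(T)\to\rG_0(W_S,T)$ is generated by $H$ and $\mathfrak n_2\cdot E$.
\end{lemma}

\begin{proof}
In the chart at infinity, the point above $\infty$ with fiber coordinate $-c$ is a singular point of the curve if and only if
\[
a_0=2c,\qquad b_0=-c^2,\qquad b_1=-a_1c.
\]
These formulas define a finite map to $X$ from the affine space with coordinates $c,a_1,\dots,a_n,b_2,\dots,b_N$. Its image is $X\smallsetminus W$. The divisor $c=0$ maps isomorphically onto $\{a_0=b_0=b_1=0\}$. So $1-z$ times the class of the map is $(1-z)H$, and the class is $H$.

A field-valued point of $X\smallsetminus W$ lifts if $2\ne0$ or $a_1\ne0$. Otherwise it lies in the subspace
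\[
Z_2=\{a_0=a_1=b_1=0\}\subset X_{\bF_2},
\]
which is disjoint from $W$ and has class $E$. Now apply Lemma~\ref{lem:envelope}.
\end{proof}

\subsection{An envelope of the discriminant}
Below, $h$ is a monic polynomial of degree $r\ge1$. We consider four kinds of equivariant maps from $T$-representations to $X$.
\begin{itemize}
\item[(a)] Over $\bZ$, for $r\le n$, send $(h,c,\tilde a,\tilde b)$ to
\[
a=2c+h\tilde a,\qquad b=h^2\tilde b+c^2-ac.
\]
Here $\deg c<r$, $\deg\tilde a\le n-r$, and $\deg\tilde b\le N-2r$.
\item[(b)] Over $\bF_p$ with $p$ odd, for $pr\le N$, send $(h,a,\tilde f)$ with $\deg\tilde f\le N-pr$ to $(a,f)$, where $f=h(x^p)\tilde f$.
\item[(c)] Over $\bF_2$, for $2r\le n$, send $(h,\tilde a,b^{\rm ev},\tilde b)$ to
\[
a=h(x^2)\tilde a,\qquad b=b^{\rm ev}(x^2)+x\,h(x^2)\tilde b(x^2).
\]
Here $\deg\tilde a\le n-2r$, $\deg b^{\rm ev}\le n$, and $\deg\tilde b\le g-r$.
\item[(d)] Over $\bF_2$, take the inclusion of the subspace $a=0$.
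\end{itemize}

\begin{proposition}\label{prop:envelope}
These maps are finite over $W$, and those of type \textup{(c)} are finite over $X_{\bF_2}\smallsetminus Z_2$. Their images miss $X^\sm$, and every field-valued point of $W\smallsetminus X^\sm$ lifts along one of them.
\end{proposition}

\begin{proof}
In (a), the equation reads $(y+c)^2+h\tilde a(y+c)=h^2\tilde b$, so the curve is singular above every root of $h$. In (b) and (c), it is singular above every root of $h(x^p)$. In (d), it is singular above the zeros of $b'$, regarded as a form of degree $N-2$.

The maps are affine, so finiteness follows from the valuative criterion of properness. Take a point of $W$ over a valuation ring with algebraically closed fraction field, together with a lift of its generic point. Singular points specialize to singular points, and the special fiber is smooth above $\infty$. Hence the roots of $h$ are integral, and so is $h$. In (c), this holds already for points of $X_{\bF_2}\smallsetminus Z_2$. Indeed, a nonintegral root of $h(x^2)$ would be a double root of $a$ and a root of $b'$, forcing $a_0,a_1,b_1$ into the maximal ideal.

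In (b) and (c), division by a monic polynomial shows that the other data are integral. In (a), it suffices to show that $c$ is integral. If it is not, let $c_*$ be a coefficient of least valuation. Divide $b=h^2\tilde b+c^2-ac$ by $c_*^2$ and reduce. Then the reduction of $h^2$ divides the nonzero reduction of $(c/c_*)^2$, which contradicts $\deg c<r$.

Now take a point of $W\smallsetminus X^\sm$ over a field $\Bbbk$. Let $(x_0,y_0)$ be a singular point over $\overline\Bbbk$, and let $h_0$ be the minimal polynomial of $x_0$. Suppose that $2\ne0$ in $\Bbbk$. If $h_0$ is separable, then $h_0^2\mid f$, and the point lifts along (a) with $h=h_0$ and $c\equiv a/2\pmod h$. If $h_0$ is inseparable, the point lifts along (b).

Suppose that $2=0$ in $\Bbbk$. By (d), we may assume that $a\ne0$. We have $a(x_0)=0$ and $a'(x_0)y_0=b'(x_0)$. If $a'(x_0)\ne0$, then $h_0$ is separable and $y_0=c(x_0)$ for some $c\in\Bbbk[x]$ of degree less than $\deg h_0$. The polynomial $b+c^2+ac$ and its derivative vanish at $x_0$, so it is divisible by $h_0^2$, and the point lifts along (a). If $a'(x_0)=0$, write
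\[
a=a^{\rm ev}(x^2)+xa^{\rm odd}(x^2),\qquad b=b^{\rm ev}(x^2)+xb^{\rm odd}(x^2).
\]
Then $a^{\rm odd}$, $a^{\rm ev}$, and $b^{\rm odd}$ vanish at $x_0^2$. The point lifts along (c), with $h$ the minimal polynomial of $x_0^2$.
\end{proof}

\subsection{The relations}
Let $s_r\in R(T)/(H)$ be the class of the map (a) over $W$. Let $\gamma_r\in R(T)/(H)$ be the class of (b) when $p$ is odd. When $p=2$, let $\gamma_r\in R(T)/(E)$ be the class of (c) over $X_{\bF_2}\smallsetminus Z_2$. The class of (d) is $\Omega$.

By Lemma~\ref{lem:infinity}, we may compute $s_r$ over $\bQ$. In each of the three cases, the locus $h=x^r$ is cut out by the $r$ coefficients of $h$, and it maps isomorphically onto an open subset of a linear subspace. Comparing Koszul classes gives
\begin{equation}\label{eq:classes}
\begin{aligned}
\br1\br2\cdots\br r\,s_r&=\textstyle\prod_{k=0}^{2r-1}(1-z^2q^{N-k}),\\
\br p\br{2p}\cdots\br{pr}\,\gamma_r&=\textstyle\prod_{k=0}^{pr-1}(1-z^2q^{N-k})&&(p\text{ odd}),\\
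\br2\br4\cdots\br{2r}\,\gamma_r&=w(\varepsilon_r)&&(p=2).
\end{aligned}
\end{equation}
These equations determine the classes, because $R(T)/(H)$ and $R(T)/(E)$ are free over $\bZ[q^{\pm1}]$.

The first two classes involve only even powers of $z$. For such an element $f\in R(T)/(H)$ and $i\in\{0,1\}$, let $f^{(i)}\in\bZ[q^{\pm1}]$ be its value at $z^2=q^{-i}$. The map $f\mapsto(f^{(0)},f^{(1)})$ identifies these elements with the pairs of Laurent polynomials that agree at $q=1$. With $\Pi_i(k)=\prod_{l=0}^{k-1}\br{N-i-l}$, we have
\begin{equation}\label{eq:components}
s_r^{(i)}=\frac{\Pi_i(2r)}{\br1\cdots\br r},\qquad
\gamma_r^{(i)}=\frac{\Pi_i(pr)}{\br p\cdots\br{pr}}\quad(p\text{ odd}).
\end{equation}
Since $\theta=(q^N,q^{N-2})$, the class $s_1$ is represented by
\[
s=[N-1]\,(1-\theta).
\]
We will use the following count twice.
\begin{itemize}
\item[$(*)$] If $d$ divides $N-i$ or $N-i-1$, then at least $\lceil(k-1)/d\rceil$ factors of $\Pi_i(k)$ vanish at a primitive $d$-th root of unity.
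\end{itemize}

Define ideals of $R(T)$ by
\[
I_0=(H,s),\qquad I_p=I_0+(\gamma_r)_{pr\le N}\quad(p\text{ odd}),\qquad I_2=I_0+(E,\Omega)+(\gamma_r)_{2r\le n}.
\]

\begin{theorem}\label{thm:torus}
The kernel of $K_0(S)\otimes R(T)\twoheadrightarrow\rG_0(X_S^\sm,T)$ is $K_0(S)\cdot I_0+\sum_p\mathfrak n_p\cdot I_p$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:envelope} and~\ref{lem:infinity} and Proposition~\ref{prop:envelope}, it remains to show that $s$ divides $s_r$ for $r\ge2$. Up to sign, $s^{(i)}$ is the product of the distinct $\Phi_d$ with $d$ dividing $N-i$ or $N-i-1$. Each of them divides $s_r^{(i)}$ by $(*)$, because $\lceil(2r-1)/d\rceil>\lfloor r/d\rfloor$. Moreover, $s_r^{(i)}$ vanishes to order at least $r$ at $q=1$. So the two polynomials $s_r^{(i)}/s^{(i)}$ vanish at $q=1$, and they define an element of $R(T)/(H)$.
\end{proof}

Thus $I_p$ is the kernel over any field of characteristic $p\ge0$. In particular, it is stable under $w$.

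\begin{lemma}\label{lem:Gamma}
The expressions \eqref{eq:Gamma} belong to $R$, and together with $I_0$ they generate $I_2$.
\end{lemma}

\begin{proof}
They are visibly $w$-invariant. Let $\bP^r$ parametrize forms $h$ of degree $r$ in $x^2$. The pairs $(a,b^{\rm odd})$ divisible by $h$ form a subbundle of a trivial bundle on $\bP^r$; let $\mathcal Q$ be the quotient. At the fixed point $h=x^{2j}$, with $i=r-j$, the class $\lambda_{-1}(\mathcal Q^\vee)$ restricts to $\varepsilon_i\,w(\varepsilon_j)$. The cotangent weights there are $q^{-2},\dots,q^{-2i},q^2,\dots,q^{2j}$. The fixed point formula \cite{Tho92} gives $\Gamma_r=\chi(\bP^r,\lambda_{-1}(\mathcal Q^\vee))\in R(T)$.

Every term of $\Gamma_r$ with $i\ge1$ is divisible by $E$ in $\bQ(q)[z^{\pm1}]$. Hence $\Gamma_r\equiv\gamma_r\pmod E$ by \eqref{eq:classes}. Finally, $\Gamma'=q(\Gamma_1-E)$.
\end{proof}

For $p=2$, equation \eqref{eq:classes} gives the following restrictions to $z=1$ and to $q=z^{-2}$:
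\begin{equation}\label{eq:two}
\gamma_r(q,1)=\frac{\prod_{k=0}^{2r-1}\br{n-k}\prod_{k=0}^{r-1}\br{N-1-2k}}{\br2\br4\cdots\br{2r}},\qquad
\gamma_r(z^{-2},z)=\binom gr_{z^{-4}}\prod_{k=0}^{2r-1}\bigl(1-z^{-(N-1-2k)}\bigr).
\end{equation}

\section{The $K_0$-ring of $\sH_g$}\label{sec:main}

Fix a prime $p$. Let $K$ be $K_0(\sH_g)$ over a field of characteristic $p$, and put $K^T=R(T)/I_p$. Lemma~\ref{lem:descent}, Proposition~\ref{prop:quotient}, and Theorem~\ref{thm:torus} give
\begin{equation}\label{eq:KandA}
A=R/\partial I_0\subset R(T)/I_0,\qquad K=R/\partial I_p\subset K^T.
\end{equation}
All four rings are finite over $\bZ$, since $I_0$ contains $H$ and $s^{(0)}s^{(1)}$.

In any field, the zeros of $I_0$ are the pairs $(q,z)$ with
\begin{equation}\label{eq:points}
z^2=q^{-i},\quad q^L=1,\qquad\text{for some }(i,L)\in\{(0,N),\,(0,N-1),\,(1,N-1),\,(1,N-2)\}.
\end{equation}
We call $(i,L)$ the \emph{type} of the point. It is unique when $q\ne1$. We have $\theta=1$ if $L$ is even, and $\theta=q^{\pm1}$ if $L$ is odd. A point is fixed by $w$ exactly when $q=1$, or when $q=-1$ and $g$ is odd.

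\subsection{After inverting $p$}
The $\overline\bQ$-points of $\Spec A$ are the $w$-orbits of the points \eqref{eq:points}. Call a point \emph{tame} if its order in $T$ is prime to $p$, and \emph{wild} otherwise. Reduction modulo a prime $\ell\ne p$ preserves the $p$-part of the order, so
\[
A[1/p]=A_{\rm tame}\times A_{\rm wild}.
\]
The ring $A$ is torsion-free and reduced. Hence an ideal of $A$ generates $0\times A_{\rm wild}$ as soon as it vanishes at all tame points and lies in no maximal ideal of $A_{\rm wild}$.

\begin{proposition}\label{prop:tame}
We have $K[1/p]=A_{\rm tame}$. If $p\nmid g(g+1)(2g+1)$, then $K=A$. Otherwise the rank of $K$ is as stated in Theorem~\ref{thm:group}.
\end{proposition}

\begin{proof}
We first show that $I_p$ vanishes at a tame point. Let $d$ be the order of $q$. For odd $p$, this follows from \eqref{eq:components} and $(*)$, since $\lceil(pr-1)/d\rceil>\lfloor r/d\rfloor$.

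Let $p=2$. Then $z=1$ or $q=z^{-2}$, so $E$ vanishes. So does $\Omega$, because $d$ is odd and at most $N-1$. Suppose that $z=1$. The numerator of $\gamma_r(q,1)$ in \eqref{eq:two} has at least $\lceil2r/d\rceil$ vanishing factors if $d\mid n$, and at least $\lfloor2r/d\rfloor+\lceil r/d\rceil$ if $d\mid N-1$. The denominator has only $\lfloor r/d\rfloor$. Suppose that $q=z^{-2}$, so that $z$ has order $d$. The product in $\gamma_r(z^{-2},z)$ vanishes if $d\mid N-1$ or $d\mid r$. In the remaining case $d\mid g$ and $d\nmid r$, and the binomial coefficient vanishes.

Next, let $\tau\in T(\overline\bF_\ell)$ have order divisible by $p$, where $\ell\ne p$. The characters that are trivial on the subgroup of order $p$ in $\langle\tau\rangle$ define a subgroup scheme $\mu_p\subset T_{\bF_p}$. The automorphism scheme of a smooth curve of genus $g\ge2$ is unramified, so the linear subspace $X_{\bF_p}^{\mu_p}$ misses $X^\sm$. Its class therefore lies in $I_p$. This class is a product of factors $1-\chi$ with $\chi(\tau)\ne1$, so $I_p$ does not vanish at $\tau$. Since $K\subset K^T$ is a finite extension, we obtain $K[1/p]=A_{\rm tame}$.

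If $p\nmid g(g+1)(2g+1)$, there are no wild points, and $K=A$ because $A$ is torsion-free. If $p$ is odd and divides $M$, there are $4(M-m)$ wild points for odd $M$ and $2(M-m)$ for even $M$. None is fixed by $w$. If $p=2$, let $g',n'$ be the odd parts of $g,n$. There are $1+(n'-1)+4g+(g'-1)$ tame points, and only the identity is fixed. They form $2g+(g'+n')/2$ orbits. These counts give the stated ranks.
\end{proof}

In particular, the torsion of $K$ is $p$-primary, and it remains to study $K\otimes\bW$. The ring $K^T\otimes\bW$ is a product of complete local rings $K^T_\tau$, indexed by the points $\tau=(\bar q,\bar z)$ of \eqref{eq:points} over $\overline\bF_p$. Likewise, $K\otimes\bW$ is a product of local rings $K_\tau$, one for each $w$-orbit. By \eqref{eq:KandA}, $K_\tau$ is the image of $R\otimes\bW$ in the factors of $K^T\otimes\bW$ along the orbit. Applying $1+w$ to lifts gives
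\begin{equation}\label{eq:localdescent}
K_\tau\cong K^T_\tau\quad\text{if }w\tau\ne\tau,\qquad
K_\tau=(K_\tau^T)^w\quad\text{if }w\tau=\tau\text{ and }p\text{ is odd}.
\end{equation}
In what follows, $d$ is the order of $\bar q$.

\subsection{Odd characteristic}
Throughout this subsection, $p$ is odd and divides $M=p^em$. For $d\mid M$ we use Section~\ref{subsec:gauss} with $t=q$, and we put
\[
\mathfrak f=\bigl(p^{e-j}\varpi^{\varphi(p^j)}\bigr)_{1\le j\le e}\subset\bW[[\varpi]].
\]

\begin{lemma}\label{lem:f}
Let $d\mid M$ and $M\le N-i$. The $\gamma_r^{(i)}$ with $d\nmid r$ are multiples of $\br M$, and those with $d\mid r$ generate $\mathfrak f$. Moreover, $\br M/\varpi\sim p^e$ modulo $\mathfrak f$.
\end{lemma}

\begin{proof}
Since $0\le N-i-M<p$, the multiples of $p$ occurring in $\Pi_i(pr)$ are $M,M-p,\dots,M-p(r-1)$. Hence
\[
\gamma_r^{(i)}=\binom{M/p}r_{q^p}\prod_k\br k,
\]
where $k$ runs through the integers prime to $p$ among $pr$ consecutive integers. If $d\nmid r$, the binomial coefficient is a multiple of $\br M$ by Lemma~\ref{lem:gauss}. If $d\mid r$, the product is a unit times $\varpi^{(p-1)r/d}$. Lemma~\ref{lem:gauss} then shows that $\gamma_r^{(i)}$ is a multiple of
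\[
\gamma^{(i)}_{dp^{j-1}}\sim\varpi^{\varphi(p^j)}\phi_{j+1}\cdots\phi_e,\qquad j=\min(v_p(r)+1,e).
\]
These elements generate $\mathfrak f$, by Lemma~\ref{lem:monomial}(1) with $\mathfrak a_0=0$. The same lemma with $\mathfrak a_0=(1)$ gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:odd}
At every point $\tau$, the ideals $I_p$ and $I_0+(\rho_1,\dots,\rho_e)$ agree. The rings $K^T_\tau$ are as follows.
\begin{enumerate}
\item If $d>1$ and $\tau$ has type $(i,L)$ with $L\ne M$, then $K_\tau^T=\bW$.
\item If $d>1$ and $\tau$ has type $(i,M)$, then $K_\tau^T=\bW[[\varpi]]/(p^e\varpi,\mathfrak f)$.
\item If $d=1$ and $M$ is even, then $K_\tau^T=\bW[[\varpi]]/(p^e\varpi^2,\mathfrak f)$.
\item If $d=1$ and $M$ is odd, then, as a $\bW[[\varpi]]$-module,
\[
K_\tau^T=\bW[[\varpi]]/(p^e\varpi^2,\mathfrak f)\ \oplus\ \bigl(\bW[[\varpi]]/(p^e,\mathfrak f)\bigr)\cdot(1-\theta).
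\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $d>1$. The relation $H$ determines $z$ by Hensel's lemma, so the local ring of $R(T)/I_0$ is $\bW[[\varpi]]/(\br L)$.

If $L\ne M$, this ring is $\bW$, and the $\gamma_r$ vanish in it because they vanish at tame points. The $\rho_j$ vanish too. For odd $M$ this is because $\theta=1$. For even $M$ the integer $m$ is even, so $\rho_j$ is divisible by both $[N-1]$ and $\br{4g+2-M}$.

If $L=M$, Lemma~\ref{lem:f} gives (2), and $\rho_j\sim p^{e-j}\varpi^{\varphi(p^j)}$. For odd $M$ the latter holds because $\theta=q^{\pm1}$. For even $M$ it holds because $Q_g$ and $U_{2g+1-M/2}$ are units whenever $d\mid M$, including $d=1$ and $d=2$.

Now let $d=1$. The local ring $B$ of $R(T)/(H)$ consists of the pairs in $\bW[[\varpi]]^2$ that agree modulo $\varpi=1-q$. The expression
\[
\beta_r=\frac{\br{N-2}\br{N-3}\cdots\br{N-pr+1}}{\br p\cdots\br{p(r-1)}}
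\]
is a polynomial, since its numerator involves $r-1$ consecutive multiples of $p$. Checking the two components with \eqref{eq:components} gives
\[
(1+q)\gamma_r-q^{2-pr}\beta_r\,s=[2-pr]\,\gamma_r^{(0)}.
\]
Both $1+q$ and $[2-pr]$ are units. So $I_pB=(s)+\mathfrak fB$ by Lemma~\ref{lem:f}.

Put $\delta=1-\theta=(\br N,\br{N-2})$. Its components differ by a unit times $\varpi$, so $B$ is free over $\bW[[\varpi]]$ with basis $1,\delta$. We have
\begin{equation}\label{eq:delta}
\delta^2=\bigl(2\br{N-1}-q^{N-2}\varpi^2\bigr)\delta-\br N\br{N-2}.
\end{equation}
If $M$ is even, then $s\sim\delta$ and $B/(s)=\bW[[\varpi]]/(\varpi\br M)$. This gives (3), and the $\rho_j$ generate $\mathfrak f$ as before. If $M$ is odd, then $s\sim p^e\delta$ modulo $\mathfrak f$, and (4) follows from \eqref{eq:delta}. Modulo $s$, that equation reads
\[
\delta^2=-\varpi^2\bigl([N][N-2]+q^{N-2}\delta\bigr)\sim\varpi^2.
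\]
Since $1-\theta^m\sim\delta$ and $\varphi(p^j)$ is even, we again have $\rho_j\sim p^{e-j}\varpi^{\varphi(p^j)}$ in $B/(s)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ring} and~\ref{thm:base}]
For Theorem~\ref{thm:ring}, we must show that $J_p$ is the image of $\partial I_p$ in $A$. Case (1) is part of Proposition~\ref{prop:tame}. Case (3) follows from Lemma~\ref{lem:Gamma}, because $\partial$ is an $R$-linear retraction.

In case (2), applying $\partial$ to Proposition~\ref{prop:odd} gives the equality after tensoring with $\bW$, and hence after localizing at $p$. It remains to invert $p$. The $\rho_j$ vanish at the points with $L\ne M$, for the reasons given in the last proof. They also vanish at the tame points with $L=M$, where $q^m=1$. At a closed point of $\Spec A_{\rm wild}$, we have $L=M$ and $p$ divides the order of $q$, so no factor of $\rho_j$ vanishes. Thus $(A/J_p)[1/p]=A_{\rm tame}=K[1/p]$.

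Theorem~\ref{thm:base} follows by applying Lemma~\ref{lem:descent} to Theorem~\ref{thm:torus}. For $S=\Spec\bZ$, all the $\mathfrak n_p$ are zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group} for odd $p$]
We use \eqref{eq:shape} and \eqref{eq:localdescent}. At a fixed point of $w$, replace $\varpi$ by its unit multiple $q-q^{-1}$, on which $w$ acts by $-1$. Taking invariants then retains the even powers of $\varpi$.

If $M$ is odd, case (2) of Proposition~\ref{prop:odd} occurs for $2(m-1)$ free orbits, each of shape $(1;\varphi(p^j))$. Each of the two points in case (4) contributes the shapes $(1;\varphi(p^j)/2)$ and $(0;\varphi(p^j)/2)$. The total is $(2m;2m\varphi(p^j))$.

If $M$ is even, cases (2) and (3) comprise $2m$ points, of which $2\epsilon$ are fixed. A fixed point contributes $(1;\varphi(p^j)/2)$, and each of the $m-\epsilon$ free orbits contributes $(1;\varphi(p^j))$. The total is $(m+\epsilon;m\varphi(p^j))$. In both cases, the successive differences are the stated $t_j$.
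\end{proof}

\subsection{Characteristic two}
Let $p=2$. The identity is the only point with $d=1$, and it is the only fixed point of $w$.

\begin{proposition}\label{prop:two}
Let $\tau$ be a point with $d>1$.
\begin{enumerate}
\item If $d\mid2g+1$, then $K_\tau=\bW$.
\item If $d\mid g+1$, put $v=v_2(g+1)$. Then $K_\tau\cong\bW[[\varpi]]\big/\bigl(2^{v-j}\varpi^{2^j}\bigr)_{0\le j\le v}$.
\item If $d\mid g$, put $v=v_2(g)$. Then
\[
K_\tau\cong\bW[[\varpi]]\Big/\Bigl(\bigl(2^{v+2}\varpi,\ \varpi^{g/d}\bigr)+\bigl(2^{v-j}\varpi^{2^{j+1}}\bigr)_{0\le j\le v}\Bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:localdescent}, it suffices to compute $K_\tau^T$. In (2) we have $\bar z=1$, and in (1) we may arrange this by applying $w$. Then $E\sim1-z$, so we set $z=1$ and $\varpi=1-q^d$. The relations $H$ and $\Omega$ become zero. In (1) we have $s\sim\varpi$, and the remaining relations vanish at the tame point $\varpi=0$.

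In (2), equation \eqref{eq:two} gives $\gamma_1\sim\br n$, which divides $s$. If $v=0$, we conclude as in (1). If $v\ge1$, then
\[
\gamma_r=\binom{n/2}r_{q^2}\prod_{k=0}^{r-1}\br{n-1-2k}\br{N-1-2k}.
\]
For $d\nmid r$ this is a multiple of $\br n$. For $d\mid r$ the product is a unit times $\varpi^{2r/d}$. By Lemma~\ref{lem:gauss}, the relations are generated by $\gamma_1$ and the $\gamma_{2^{j-1}d}$ with $1\le j\le v$. Up to units, these are the elements $\varpi^{2^j}\phi_{j+1}\cdots\phi_v$ with $0\le j\le v$. Apply Lemma~\ref{lem:monomial}(2) with $\mathfrak a_0=(\varpi)$.

In (3) we have $H\sim E\sim1-z^2q$. We set $q=z^{-2}$ and use Section~\ref{subsec:gauss} with $t=z$. Then $s\sim1-z^{4g}$ and $\Omega=\prod_{k=0}^n(1-z^{1-2k})\sim\varpi^{g/d}$. By \eqref{eq:two}, the class $\gamma_r$ is a multiple of $s$ if $d\nmid r$, and
\[
\gamma_r\sim\varpi^{2r/d}\binom gr_{z^{-4}}\qquad\text{if }d\mid r.
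\]
For $2r>n$ the right side is a multiple of $\Omega$, so we may let $r$ run up to $g$. By Lemma~\ref{lem:gauss}, the relations are generated by
\[
\varpi^{g/d},\qquad\varpi\phi_1\cdots\phi_{v+2},\qquad\varpi^{2^{j+1}}\phi_{j+3}\cdots\phi_{v+2}\quad(0\le j\le v).
\]
Apply Lemma~\ref{lem:monomial}(1) with $\psi_j=\phi_{j+2}$ and $\mathfrak a_0=(\varpi\phi_1\phi_2,\varpi^2)=(4\varpi,\varpi^2)$.
\end{proof}

The local ring $K_{\rm id}$ at the identity needs two generators. We compute it in Appendix~\ref{app}, with the following result.

\begin{proposition}\label{prop:identity}
With $e,m,c$ as in Theorem~\ref{thm:group}, the torsion submodule of $K_{\rm id}$ is
\[
\bW/2^{e+1}\oplus\bigoplus_{j=1}^e(\bW/2^{e+1-j})^{2^{j-1}}\quad(g\text{ even}),\qquad
\bW/4\oplus\bW/2^c\oplus\bigoplus_{j=3}^e(\bW/2^{e+1-j})^{2^{j-2}}\quad(g\text{ odd}),
\]
except that for $g=2^e$ the summand with $j=e$ is a single copy of $\bW/2$.
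\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:group} for $p=2$]
Let $g$ be even. In Proposition~\ref{prop:two}, only case (3) has torsion, and it occurs for $(m-1)/2$ orbits. An orbit with $d<m$ has $g/d\ge3\cdot2^e$, so it contributes
\[
\bW/2^{e+2}\oplus\bigoplus_{j=1}^e(\bW/2^{e+1-j})^{2^j}.
\]
If $m>1$, there are $\varphi(m)/2$ orbits with $d=m$. For these, the relation $\varpi^{2^e}$ removes the summand with $j=e$.

Let $g$ be odd. Case (2) occurs for $(m-1)/2$ orbits, each contributing $\bigoplus_{j=1}^e(\bW/2^{e+1-j})^{2^{j-1}}$. Case (3) contributes $\bW/4$ for each of the $(g-1-\varphi(g))/2$ orbits with $1<d<g$, and no torsion when $d=g$.

In both parities, adding Proposition~\ref{prop:identity} gives the stated group.
\end{proof}

\section{Future directions}\label{sec:future}

The following questions are left open.
\begin{enumerate}
\item \emph{Stable curves.} The computation of $K_0(\overline{\sM}_2)$ in \cite{EH24} relies on the torsion-freeness of $K_0(\sM_2)$, which fails in characteristics $2$, $3$, and $5$. What is $K_0(\overline{\sM}_2)$ in these characteristics?
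\item \emph{Higher $K$-groups.} Our envelope determines the cokernel in the localization sequence in degree zero. Is $K_i(\sH_g)$ also accessible integrally for $i>0$?
\end{enumerate}

\appendix
\section{Explicit calculations and examples}\label{app}

\subsection{Genera two and three}
Theorem~\ref{thm:group} gives the following groups $K_0(\sH_g)$.
\[
\begin{array}{c|c|c|c|c}
&p=2&p=3&p=2g+1&\text{otherwise}\\\hline
g=2&\bZ^6\oplus\bZ/2\oplus\bZ/4&\bZ^{14}\oplus\bZ/3&\bZ^{10}\oplus(\bZ/5)^6&\bZ^{18}\\
g=3&\bZ^8\oplus\bZ/4\oplus\bZ/8&\bZ^{24}&\bZ^{16}\oplus(\bZ/7)^{10}&\bZ^{28}
\end{array}
\]
For $g=2$, the ideal $J_5$ is generated by $(1-\lambda^2)^4$. The ideal $J_3$ is generated by $(\sigma^2-\sigma-1)(\sigma^2-1)(3-\sigma)$, where $\sigma=\nu^2\lambda^{-1}-1$.

\subsection{The local ring at the identity in characteristic two}
We prove Proposition~\ref{prop:identity}. For the rest of the paper, put
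\[
x=1-q,\qquad u=1-z,\qquad v=1-z^2q,\qquad C=\bW[[x,u]]/(H,E).
\]
Since $[N-1]$ is a unit, $K^T_{\rm id}$ is the quotient of $C$ by $1-\theta$, $\Omega$, and the $\gamma_r$. We have $(H,E)=uv\cdot(1+q,1+z)$. It follows that $f\in C$ is determined by
\[
f_0=f(q,1)\in\bW[[x]],\qquad f_1=f(-1,-1)\in\bW,\qquad f_2=f(z^{-2},z)\in\bW[[u]].
\]
Indeed, if $f_0=f_2=0$, then $f=uv\tilde f$ and $f_1=4\tilde f(-1,-1)$.

For $f=\Omega$ we have $f_0=f_1=0$, $f_2\sim u^{g+2}$, and $f_2(-1)=2^{g+2}$. For $f=\gamma_r$, equation \eqref{eq:two} shows that $x^{2r}\mid f_0$ and $f_2\sim u^{2r}\binom gr_{z^{-4}}$. Moreover,
\begin{equation}\label{eq:values}
f_0(-1)=4^r\binom{\lfloor n/2\rfloor}r,\qquad f_1=4^r\binom{\lfloor g/2\rfloor}r,\qquad f_2(-1)=4^r\binom gr.
\end{equation}
The middle value is obtained by setting $z=q^{-1}$ in \eqref{eq:classes} and letting $q\to-1$.

\begin{proof}[Proof of Proposition~\ref{prop:identity} for even $g$]
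We have $C=\bW[[u]]\oplus Cv$ and $Cv\cong\bW[[x,u]]/u(1+q,1+z)$. In the last ring $1-\theta\sim1-q^2$. Therefore
\[
C/\bigl(v(1-\theta)\bigr)=\bW[[u]]\oplus\Lambda v,\qquad\Lambda=\bW[x,u]/(x^2-2x,\ u^2-2u,\ xu-2u),
\]
and $\Lambda$ is free with basis $1,x,u$. In this quotient $f=f_2+(\alpha_0+\alpha_1x+\alpha_2u)v$, where
\[
\alpha_0=-f_0'(1),\qquad2\alpha_0+4\alpha_1=f_0(-1)-f_0(1),\qquad2\alpha_0+4\alpha_1+4\alpha_2=f_1-f_2(-1).
\]
The relations thus take the form
\begin{align*}
1-\theta&=(1-z^{-4g})+n(2-x)v,\qquad\Omega=\Omega(z^{-2},z)-2^g\,uv,\\
\gamma_r&=\gamma_r(z^{-2},z)+4^{r-1}\Bigl(\tbinom{g/2}rx-\tbinom gru\Bigr)v.
\end{align*}
Their images in $\Lambda$ are $0$, $0$, and $2^{2r-1}\binom{g/2}rx$. For $r\ge2$ we have $4^{r-1}/r\in2\bW$, so
\[
4^{r-1}\tbinom{g/2}r\in g\bW,\qquad4^{r-1}\tbinom gr\in2g\bW.
\]
Also $2^g\in2g\bW$. Hence the multiples of the relations by $\Lambda v$ are spanned by $g\,xv$ and $2g\,uv$. Modulo these two elements, $\Omega$ and the $\gamma_r$ with $r\ge2$ lie in $\bW[[u]]$.

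Let $\mathfrak c$ be the ideal of $\bW[[u]]$ that they generate. As $u^{g+2}\in\mathfrak c$, we may let $r$ run from $2$ to $g$ in the generators $u^{2r}\binom gr_{z^{-4}}$. Apply Lemmas~\ref{lem:gauss} and~\ref{lem:monomial}(1) with $\varpi=u$, $\psi_j=\phi_{j+2}$, and $k_j=2^{j+1}$. They give
\[
\mathfrak c=(u^{g+2})+\bigl(2^{e-j}u^{2^{j+1}}\bigr)_{1\le j\le e},\qquad\tbinom g1_{z^{-4}}\sim g\quad\text{modulo }\mathfrak c.
\]
Thus $\bW[[u]]/\mathfrak c$ is the sum of the free module on $1,u,u^2,u^3$ and the module $\mathcal T=u^4\bW[[u]]/\mathfrak c$, which is killed by $g$.

The two remaining relations are now
\[
1-\theta=2g\xi'u+n(2-x)v,\qquad\gamma_1=g\xi u^2+\bigl(\tfrac g2x-gu\bigr)v,
\]
with $\xi,\xi'\in\bW[[u]]$ and $\xi$ a unit. The first says that $xv=2v'$, where $v'=v+g\xi'u/n$, and we use it to eliminate $xv$. The relations $g\,xv$, $2g\,uv$, $\gamma_1$, and $u\gamma_1$ become
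\[
2g\,v',\qquad2g\,uv,\qquad g(\xi u^2+v'-uv),\qquad g(\xi u^3-uv).
\]
They imply $2gu^2=2gu^3=0$, and hence they imply all further multiples of $1-\theta$ and $\gamma_1$ by powers of $u$. We conclude that
\[
K^T_{\rm id}\cong\bW^2\oplus(\bW/2^{e+1})^2\oplus(\bW/2^e)^2\oplus\mathcal T.
\]
Here $\mathcal T\cong\bigoplus_{j=2}^e(\bW/2^{e+1-j})^{2^j}$, except that for $g=2^e\ge4$ the relation $u^{g+2}$ reduces the last multiplicity to $2$. Since $G\cong\GL_2$ for even $g$, the projective bundle formula gives $K^T\cong K\oplus K$ as $R$-modules. Halving all multiplicities proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:identity} for odd $g$]
Put $l=n/2$, $\kappa=2-q-q^{-1}$, $\mu=4-\kappa$, and $D=\bW[[\kappa]]$. The ring $\bW[[x,u]]$ is free with basis $1,q$ over the completion $\widehat R=D[[1-\lambda]]$ of $R\otimes\bW$. We first replace all relations except $H$ by elements of $\widehat R$.

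In $C$, the triples of $uv\gamma_1$ and $u^2\gamma_1$ are $(0,16(l-1),0)$ and $(0,16(l-1),u^4\cdot\text{unit})$. So $f$ is a multiple of $\gamma_1$ whenever
\[
f_0=0,\qquad f_1\in16(l-1)\bW,\qquad u^4\mid f_2.
\]
This applies to $\Omega$. For $r\ge2$ it also applies to $f=\gamma_r-\gamma_r(q,1)$, because \eqref{eq:values} gives
\[
f_1=-4^r\binom{l-1}{r-1}=-(l-1)\frac{4^r}{r-1}\binom{l-2}{r-2}.
\]
We may therefore omit $\Omega$, and for $r\ge2$ replace $\gamma_r$ by $\gamma_r(q,1)\sim\kappa^rB_r$, where $B_r=q^{-r(l-r)}\binom lr_{q^2}\in D$.

The coefficient of $q$ in $E$, for the basis $1,q$, is $\Gamma'=q(\Gamma_1-E)$. So $(E,\gamma_1)$ is the smallest ideal extended from $\widehat R$ that contains $E$. Define elements of $\widehat R$ by
\[
Y=\frac{q^n+q^{1-n}}{1+q},\qquad Z=\frac{q^l+q^{1-l}}{1+q},\qquad\eta=\lambda-Z,\qquad\zeta=\lambda+\lambda^{-1}-2Z.
\]
Both $Y$ and $Z$ are units of $D$. Substituting $z=\lambda q^{-l}$, we find modulo $1-\theta=1-\lambda^4$ that
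\[
q^nH\equiv(1+q)(Y-\lambda^2),\qquad q^{n-1}E\equiv-\mu Z\eta+(q^{-l}+q^{1-l})\zeta.
\]
The coefficient of $q$ in $q^{-l}+q^{1-l}$ is the unit $-(U_l+U_{l-1})$. Hence $E,\gamma_1$ may be replaced by $\zeta,\mu\eta$. Since $\partial(1+q)=0$ and $\partial(1+q^{-1})=\mu$, applying $\partial$ gives
\[
K_{\rm id}=\widehat R\big/\bigl(\zeta,\ \lambda^4-1,\ \mu\eta,\ \mu(\lambda^2-Y),\ \kappa^rB_r\ (2\le r\le l)\bigr).
\]

The relation $\zeta=0$ says that $\eta^2=Z^2-1$, so $\widehat R/(\zeta)$ is free over $D$ with basis $1,\eta$. In this ring $\lambda^4-1=4\lambda^2Z\eta$ and $\lambda^2=1+2\eta^2+2Z\eta$. The next three relations are therefore equivalent to $4\eta$, $\kappa\eta$, and $\mu(1-Y)$. Moreover,
\[
1-Y=\frac{\br n\br{1-n}}{1+q}\sim\kappa U_l,\qquad Z^2-1=\frac{q^{2-n}\br n\br{n-2}}{(1+q)^2}\sim\kappa U_lU_{l-1}.
\]
It follows that
\[
K_{\rm id}\cong(\bW/4)\,\eta\oplus D/\mathfrak b,\qquad\mathfrak b=\bigl(\kappa\mu U_l,\ 4\kappa U_lU_{l-1},\ \kappa^rB_r\ (2\le r\le l)\bigr).
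\]

If $e=1$, then $U_l$ is a unit. Evaluation at $\kappa=4$, that is at $q=-1$, identifies $\kappa D/\mathfrak b$ with
\[
\bW\big/\bigl(4(l-1),\ 4^{r-1}\tbinom lr\ (2\le r\le l)\bigr)=\bW/(2(l-1))=\bW/2^c.
\]

If $e\ge2$, then $U_{l-1}$ is a unit. For $j\ge0$, put $\psi_j=q^{2^j}+q^{-2^j}$, which has the form $2\cdot\text{unit}\pm\kappa^{2^j}$ in $D$. We have $U_l\sim\psi_0\cdots\psi_{e-2}$. By Lemma~\ref{lem:gauss}, the ideal $\mathfrak b$ is generated by $4\kappa U_l$ and the elements $\kappa^{2^{j+1}}\psi_{j+1}\cdots\psi_{e-2}$ with $0\le j\le e-2$. Apply Lemma~\ref{lem:monomial}(2) to $\psi_1,\dots,\psi_{e-2}$, with $\varpi=\kappa$ and $\mathfrak a_0=(4\kappa\psi_0,\kappa^2)=(8\kappa,\kappa^2)$. We obtain
\[
\mathfrak b=(2^{e+1}\kappa)+\bigl(2^{e-1-j}\kappa^{2^j}\bigr)_{1\le j\le e-1}.
\]
The torsion of $D/\mathfrak b$ is thus $\bW/2^{e+1}\oplus\bigoplus_{j=3}^e(\bW/2^{e+1-j})^{2^{j-2}}$, as claimed.
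\end{proof}

\end{document}
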